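\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{When Are Monitoring Hierarchies Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study contracts that make effort uniquely rationalizable when agents work on correlated tasks. Ichihashi, Li, and Zou (2026) find that a monitoring chain is optimal when effort costs are equal and tasks have two symmetric states along a line. We solve the two-state problem on a line for arbitrary effort costs and Markov transitions. The optimal hierarchy is a binary search tree and can be computed in cubic time. We also obtain the incentive cost in closed form for any number of states on any fully staffed tree of tasks, provided effort costs do not fall too quickly. Hierarchies are not always optimal, however. Among symmetric processes, they are optimal for all parameters if and only if there are two states and the tree has at most three leaves.
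\end{abstract}

\section{Introduction}

Organizations that produce knowledge can often check a piece of work only against related work. A laboratory compares measurements taken under similar conditions, and a software team compares reports on modules that share code. Such comparisons discipline an agent only if she expects her colleagues to do their own jobs. The organization must therefore decide whose effort to secure first.

\citet{ILZ}, henceforth ILZ, formalize this problem. Their agents have a common effort cost $c$ and work at locations $t_1\le\dots\le t_n$. Each location has a binary state, which is redrawn uniformly at rate $\lambda$ along the line, and the principal knows the state at $t_0=0$. The main result of ILZ (their Proposition 1) is that the cheapest way to make effort uniquely rationalizable is a chain, in which each agent is checked against her left neighbor. It costs
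\begin{equation}\label{eq:ilz}
c\sum_{i=1}^n\bigl[1+e^{\lambda(t_i-t_{i-1})}\bigr].
\end{equation}

This result raises three questions. First, who should monitor whom when some agents are more expensive to motivate than others? Second, does the chain survive when tasks have many possible outcomes or the project branches? Third, does robustness itself force monitoring to be hierarchical?

We first solve the problem for arbitrary effort costs and two-state Markov processes on a line (Proposition~\ref{prop:binary}). A hierarchy remains optimal, but it need not be a chain. The principal may begin with a distant agent whose effort is cheap, and then check the agents in between from both sides. The result rests on a lower bound that holds for every agent in every order of elimination.

We then allow any number of states and any tree of tasks (Proposition~\ref{prop:tree}). Suppose every task is staffed and effort costs do not fall faster than correlation as one moves away from the principal. Then each agent should be monitored by the agent at the parent task, and the cost has a closed form that contains \eqref{eq:ilz}.

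The natural conjecture is that some hierarchy is always optimal. We disprove it and find the exact boundary among symmetric processes (Proposition~\ref{prop:fail}). The conjecture holds with two states and at most three leaves. It fails with three states on a line and with two states on a tree with four leaves. On larger trees it fails even for equal effort costs. In these cases the principal gains by letting an agent's wage depend on reports that are not yet credible.

\paragraph{Related literature.}
The closest paper is ILZ, from which we take the contracting model and the comparison between chains and sandwiches. Ranking agents by iterated dominance is central to \citet{winter} and \citet{halac}. In crowdsourcing, \citet{gao} study spot checks against ground truth, and \citet{alfaro} use supervision trees to pass incentives down from one reliable supervisor. We ask whether such hierarchies minimize payments among all robust contracts.

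Our single-agent calculation is a standard likelihood-ratio argument; see Appendix A.3 of ILZ, and \citet{papi} for minimum-payment problems with information acquisition. Its value is a function of the maximal leakage of \citet{issa}. Our recursion has the form of the classical one for binary search trees \citep{knuth}. The use of correlated reports to check one another goes back at least to \citet{cremer}.

Finally, one proof represents likelihood ratios as the probabilities that a random set misses given vertices. A different representation of this kind, which also separates paths from general trees, is studied by \citet{fgs} and \citet{forsstrom}. We do not use their results.

\section{Model}

\subsection{Environment}

\paragraph{Agents and tasks.}
Tasks are the vertices of a finite tree $\T$ with root $0$. A leaf is a vertex of degree one. Each task $v$ has a state $x_v$ in a set of $q\ge2$ elements, and $x_0$ has full support. A task $v\neq0$ inherits the state of its parent $\pa(v)$ with probability $r_v\in(0,1]$. Otherwise a \emph{shock} occurs, and $x_v$ is drawn from a full-support distribution $\pi_v$. All shocks and draws are independent. Let $R(u,v)$ be the product of the inheritance probabilities along the path between $u$ and $v$, with $R(v,v)=1$.

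The process is \emph{uniform} if $x_0$ and all draws are uniform. Its law then does not depend on which vertex is the root. When $q=2$, the states are $\pm1$, written $+$ and $-$.

The principal occupies the root. Each of $n$ agents occupies a different task and is named after it. Let $\mathcal N$ be the set of agents. The remaining tasks are \emph{vacant}.

\paragraph{Information production.}
The principal's signal is $s_0=x_0$. Agent $i$ can work at cost $c_i>0$, in which case $s_i=x_i$, or shirk at no cost. The signals of shirkers are chosen by a \emph{noisemaker}, who is indifferent among all outcomes and does not observe the states. All players move simultaneously.

\paragraph{Robust contract design.}
A contract gives each agent a wage $w_i\ge0$ as a function of all signals. Agents maximize expected wage minus effort cost. A contract \emph{robustly implements effort} (is RIE) if iterated elimination of strictly dominated strategies removes shirking for every agent. The \emph{incentive cost} $K$ is the infimum, over RIE contracts, of the expected wage bill when everyone works.

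We say that $j$ \emph{monitors} $i\neq j$ if $w_i$ depends on $s_j$. A contract is \emph{hierarchical} if this relation has no directed cycle. Let $K^H\ge K$ be the infimum over hierarchical RIE contracts.

\subsection{Discussion of Assumptions}

The model of ILZ is the case of a path, a uniform process, $q=2$, $c_i=c$, and $r_i=e^{-\lambda(t_i-t_{i-1})}$. Agents who share a location correspond to $r_i=1$. More generally, every two-state Markov chain with positive transition probabilities and dependent consecutive states fits our model after relabeling states. It need not be symmetric or stationary.

A vacant task with no child can be deleted. So can one with a single child, since two inheritance steps compose into one. Vacancy therefore matters only where the tree branches.

\section{Optimal Contract}

\subsection{Monitoring Hierarchies}

Fix an agent $i$ and a set $S\not\ni i$ of \emph{secured} players, consisting of the principal and the agents already known to work. Let $U=\mathcal N\setminus(S\cup\{i\})$ be the unsecured agents. A \emph{scenario} $\sigma=(T,z)$ lists a set $T\subseteq U$ of shirkers and their signals $z$; all other members of $U$ work. Let $s^\sigma$ be the resulting signals of everyone except $i$. We write $\sigma=\emptyset$ when nobody shirks.

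Normalize $i$'s effort cost to one. She is willing to work in every scenario if her wage $w$ satisfies
\begin{equation}\label{eq:IC}\tag{IC}
\E[w(x_i,s^\sigma)]-\E[w(y,s^\sigma)]\ge1\qquad\text{for every scenario $\sigma$ and every state $y$.}
\end{equation}
Let $k_i(S)$ be the minimum of $\E[w(x_i,s^\emptyset)]$ over $w\ge0$ satisfying \eqref{eq:IC}. Define also
\begin{equation}\label{eq:M}
M_i(S)=\sum_y\max_{\xi}\Pr(x_i=y\mid x_S=\xi),\qquad \kappa_i(S)=\frac{M_i(S)}{M_i(S)-1},
\end{equation}
where $\xi$ ranges over profiles of positive probability. Let $\xi_y$ be a maximizer. The number $\log M_i(S)$ is the maximal leakage from $x_S$ to $x_i$. Enlarging $S$ weakly raises $M_i(S)$ and so weakly lowers $\kappa_i(S)$. For an ancestor $u$ of $i$, we have $M_i(\{u\})=1+(q-1)R(u,i)>1$.

Given an order of the agents, let $S_i$ consist of the principal and the predecessors of $i$.

\begin{lemma}\label{lem:order}
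Among wages that satisfy \eqref{eq:IC} and depend only on $(s_i,s_S)$, the least expected payment is $\kappa_i(S)$. It is attained by paying
\begin{equation}\label{eq:wage}
\frac{1}{(M_i(S)-1)\Pr(x_S=\xi_y)}\quad\text{if $s_i=y$ and $s_S=\xi_y$},
\end{equation}
and nothing otherwise. Moreover,
\[
K=\min_{\text{orders}}\sum_i c_i\,k_i(S_i),\qquad K^H=\min_{\text{orders}}\sum_i c_i\,\kappa_i(S_i).
\]
\end{lemma}

Always $k_i(S)\le\kappa_i(S)$. Equality means that unsecured signals are useless for motivating $i$. The optimality of hierarchies turns on this equality.

\subsection{A Two-Agent Example}

Take a uniform two-state process on the path $0,1,2$, with $r_1=a$ and $r_2=b$. In the \emph{chain}, agent 1 is secured first and monitors agent 2. In the \emph{sandwich}, agent 2 is secured first, and she and the principal jointly monitor agent 1. By \eqref{eq:M}, the two hierarchies cost
\[
c_1\Bigl(1+\frac1a\Bigr)+c_2\Bigl(1+\frac1b\Bigr)
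\qquad\text{and}\qquad
c_1\Bigl(1+\frac{1+ab}{a+b}\Bigr)+c_2\Bigl(1+\frac1{ab}\Bigr).
\]
The cost of the sandwich minus that of the chain is
\begin{equation}\label{eq:swap}
\frac{1-a}{ab}\Bigl[c_2-c_1\,\frac{b^2(1+a)}{a+b}\Bigr].
\end{equation}
With equal costs the chain wins, as in ILZ. If $a<1$ and agent 2 is cheap enough, the sandwich wins.

\subsection{Optimal Contract in the General Case}

Our first result removes every restriction on effort costs.

\begin{proposition}\label{prop:binary}
Let $q=2$. Suppose that $\T$ is a path, or that the process is uniform and $\T$ has at most three leaves. Then $k_i(S)=\kappa_i(S)$ for every $i$ and $S$. Hence $K=K^H$ for all effort costs.

On the path $0,1,\dots,n$ without vacancies, $K=F(0,n+1)$, where $F(l,l+1)=0$ and
\begin{equation}\label{eq:DP}
F(l,m)=\min_{l<i<m}\bigl\{c_i\,\kappa_i(\{l,m\})+F(l,i)+F(i,m)\bigr\}.
\end{equation}
Here $\{l,n+1\}$ is read as $\{l\}$. The cost and an optimal hierarchy can be found in $O(n^3)$ arithmetic operations.
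\end{proposition}

On a path, each newly secured agent splits a block of unsecured agents in two, so the hierarchy is a binary search tree. An agent is paid only when her signal agrees with those of her nearest secured neighbors. In the model of ILZ, the term $\kappa_i(\{l,m\})$ is $1+(1+ab)/(a+b)$, with $a=e^{-\lambda(t_i-t_l)}$ and $b=e^{-\lambda(t_m-t_i)}$, and with $b=0$ if $m=n+1$.

The difficulty is to show that unsecured signals cannot help. The proof constructs a random set of shirkers who make one state of task $i$ look like the other. They imitate it with the largest probability that the secured signals allow. Any reward for reporting one state is thereby also a temptation in the other.

The recursion yields an exact condition for the chain.

\begin{corollary}\label{cor:chain}
In the model of ILZ with arbitrary effort costs and $t_1>0$, the chain is optimal for the team and all of its subteams if and only if, for all $i<j$,
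\[
\frac{c_j}{c_i}\ge\frac{b^2(1+a)}{a+b},\qquad\text{where } a=e^{-\lambda t_i},\quad b=e^{-\lambda(t_j-t_i)}.
\]
\end{corollary}

Our second result removes the restrictions on the number of states and on the shape of the tree.

\begin{proposition}\label{prop:tree}
Let $q\ge2$ and let $\T$ be any tree without vacancies. Suppose that $c_v\ge r_v\,c_{\pa(v)}$ whenever $\pa(v)\ne0$. Then it is optimal for each agent to be monitored by her parent alone, and
\[
K=K^H=\sum_{v\in\mathcal N}c_v\Bigl[1+\frac1{(q-1)r_v}\Bigr].
\]
\end{proposition}

The cost does not depend on the distributions $\pi_v$. The hypothesis allows equal costs, and \eqref{eq:ilz} is a special case. The factor $r_v$ in the hypothesis cannot be lowered, as one sees by letting $a\to0$ in \eqref{eq:swap}.

The idea is that a shock replaces an entire subtree with states unrelated to the rest. Shirkers can fabricate exactly such states. The first agent secured in a subtree must therefore be paid a premium for the edge that leads into it.

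\begin{remark}
For an agent with secured neighbors on both sides, ILZ (Appendix A.1, Steps 1.2--1.4) derive their bound from the constraints in which all unsecured agents between those neighbors shirk. These constraints do not suffice. Let $0<t_1<t_2<t_3$, $i=2$, and $S=\{0,3\}$. Pay agent 2 a large fixed bonus when $s_1\neq s_0$ and $s_2=s_3$. This satisfies every constraint in which agent 1 shirks, yet its expected cost vanishes as $t_1\to0$. The bound stated by ILZ is nevertheless correct, by Proposition~\ref{prop:binary}. Our proofs do not rely on theirs.
\end{remark}

\section{Upward Monitoring}

An unsecured report can be valuable if shirking leaves a trace. The principal can then rely on the report in normal times and keep a costly backup for the event that an alarm rings.

A two-agent example, outside our class of processes, shows the force of this idea. Lemma~\ref{lem:order} and its proof apply to it unchanged. Let $Y$ and $V$ be uniform signs with correlation $1/N$, where $N\ge2$. Independently, let $(J,J')$ be a uniformly drawn pair of distinct labels in $\{1,\dots,N\}$. The states $x_0=(V,J')$, $x_1=(Y,J)$, and $x_2=Y$ form a Markov chain. Let both effort costs be one. Since $\kappa_1(\{0\})=(N+1)/2$ and $\kappa_2(\{0\})=N+1$, we have $K^H\ge(N+1)/2$.

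Now pay each agent $2$ when their reports of $Y$ agree. Pay agent 2 a further $4N^2$ when $s_2=V$ and agent 1 reports the label $J'$. If agent 1 works, the second bonus is never paid, and agent 2 gains $1$ from working. If agent 1 shirks, working raises agent 2's expected second bonus by $2$ and lowers her first by at most $1$. Agent 2 can thus be secured first, and agent 1 next. Hence $K\le4$, and $K^H/K$ is unbounded.

Our last result shows that hierarchies can fail even for uniform processes.

\begin{proposition}\label{prop:fail}
There is a uniform environment with $K<K^H$ of each of the following kinds:
\begin{enumerate}
\item[(i)] any given $q\ge3$, and a path with four agents and no vacancies;
\item[(ii)] $q=2$, and a tree with four leaves;
\item[(iii)] $q=2$, equal effort costs, and a tree with vacant branch points.
\end{enumerate}
Consequently, for $q,d\ge2$, the equality $K=K^H$ holds in every uniform environment with $q$ states and at most $d$ leaves if and only if $q=2$ and $d\le3$.
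\end{proposition}

In these environments every nearly optimal RIE contract has a monitoring cycle. Parts (i) and (iii) also show that neither hypothesis of Proposition~\ref{prop:tree} can be dropped, even for the conclusion $K=K^H$.

\section{Conclusion}

Robust implementation always orders the agents, but whether monitoring must follow that order depends on the information structure. With two states on a line it can do so at no loss, whatever the effort costs. The same holds on fully staffed trees when costs do not fall too quickly. Beyond these cases, cycles can be strictly cheaper.

Where hierarchies fail, we have no closed form for $K$, only the linear programs of Lemma~\ref{lem:order}. We also do not know whether $K^H/K$ is bounded within our class of processes.

\appendix

\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:order}}

Let $w$ depend only on $(s_i,s_S)$. Put $W=\E[w(x_i,x_S)]$, $B_y=\E[w(y,x_S)]$, and $M=M_i(S)$. Then \eqref{eq:IC} says that $B_y\le W-1$ for all $y$. Since $w\ge0$,
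\[
W=\sum_{y,\xi}\Pr(x_S=\xi)\Pr(x_i=y\mid x_S=\xi)\,w(y,\xi)\le\sum_y\Pr(x_i=y\mid x_S=\xi_y)B_y\le M(W-1).
\]
Hence $W\ge\kappa_i(S)$. The wage \eqref{eq:wage} has $B_y=1/(M-1)$ and $W=M/(M-1)$, so it attains the bound.

Take an RIE contract, and order the agents by the round in which their shirking is eliminated, breaking ties arbitrarily. Working is never eliminated. When $i$'s shirking is eliminated, her successors still have both actions, and all of the noisemaker's strategies remain. Thus $w_i/c_i$ satisfies \eqref{eq:IC} for $S_i$, which gives the lower bound on $K$. Conversely, fix an order and multiply a solution of each agent's program by $(1+\epsilon)c_i$. Shirking is then eliminated in that order. Letting $\epsilon\to0$ gives the formula for $K$.

For a hierarchical RIE contract, choose an order in which monitors precede those they monitor. Then $w_i$ depends only on $(s_i,s_{S_i})$, and $w_i/c_i$ satisfies the constraints for $\sigma=\emptyset$. Its expected value is therefore at least $c_i\kappa_i(S_i)$. The scaled wages \eqref{eq:wage} give the converse. \hfill$\square$

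\subsection{Proof of Proposition \ref{prop:binary}}

Fix $i$ and $S$. Step 1 constructs a random set, Step 2 uses it to imitate one state in the other, and Step 3 deduces $k_i(S)\ge\kappa_i(S)$. Step 4 derives the recursion. Until the end of Step 2, assume $r_v<1$ for all $v$.

We use the following consequence of the FKG inequality \citep{fkg}; see \citet[Section 2.2]{grimmett}. Suppose a strictly positive law $P$ on sign vectors satisfies $P(x\vee x')P(x\wedge x')\ge P(x)P(x')$. Then the probability of an increasing event, conditional on the values of any set of coordinates, is nondecreasing in those values. Our law satisfies the hypothesis because each edge's transition matrix has positive entries and positive determinant $r_v$.

\medskip\noindent\textbf{Step 1: A random set.}
Fix a state $y$. For a set $A$ of vertices other than $i$, let
\[
\theta(A)=\frac{\Pr(x_A\equiv y\mid x_i=-y)}{\Pr(x_A\equiv y\mid x_i=y)}.
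\]
We construct a random set $D$ of vertices such that
\begin{equation}\label{eq:void}
\Pr(D\cap A=\emptyset)=\theta(A)\qquad\text{for every $A$.}
\end{equation}
The components of $\T\setminus\{i\}$ are independent given $x_i$, so $\theta$ is multiplicative across them. It suffices to treat each component and take the union of independent sets. Let $\omega$ be uniform on $[0,1]$.

Suppose the component is a path leading away from $i$. By the Markov property, $\theta(A)=\theta(u)$ for the element $u$ of $A$ nearest to $i$. If $u'$ follows $u$, then
\[
\Pr(x_{u'}=y\mid x_i)=\gamma+\gamma'\Pr(x_u=y\mid x_i)
\]
for constants $\gamma,\gamma'\ge0$, because adjacent states are positively correlated. Hence $\theta(u)$ is at most one and is nondecreasing along the path. So $\theta(A)=\min_{u\in A}\theta(u)$, and $D=\{u:\theta(u)<\omega\}$ satisfies \eqref{eq:void}.

Otherwise the process is uniform, and the component consists of a stem ending at a vertex $h$, followed by two legs. Put $t=\theta(h)<1$. For $u$ on a leg, let $\theta'(u)$ be the same ratio with $h$ in place of $i$. If $A$ meets the stem, which includes $h$, then $\theta(A)$ is the minimum of $\theta(u)$ over that intersection, and it is at most $t$. If not, conditioning on $x_h$ gives
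\begin{equation}\label{eq:f}
\theta(A)=f_t(\theta_1\theta_2),\qquad f_t(\zeta)=\frac{t+\zeta}{1+t\zeta}.
\end{equation}
Here $\theta_j$ is the minimum of $\theta'$ over the elements of $A$ on leg $j$, or $1$ if there are none. We have $f_t(0)=t$, $f_t(1)=1$, and
\[
\frac{\partial^2f_t(\theta_1\theta_2)}{\partial\theta_1\,\partial\theta_2}=\frac{(1-t^2)(1-t\theta_1\theta_2)}{(1+t\theta_1\theta_2)^3}\ge0.
\]
Thus $(f_t(\theta_1\theta_2)-t)/(1-t)$ is the distribution function of a pair $(\omega_1,\omega_2)$ in $[0,1]^2$, which we draw independently of $\omega$. If $\omega\le t$, let $D$ contain the stem vertices with $\theta(u)<\omega$. If $\omega>t$, let $D$ contain the whole stem and, on each leg $j$, the vertices with $\theta'(u)<\omega_j$. Then \eqref{eq:void} holds whether or not $A$ meets the stem.

\medskip\noindent\textbf{Step 2: Imitation.}
Define
\[
Q_y^\sigma(s)=\Pr(s^\sigma=s,\ x_i=y),\qquad
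\ell_y=\frac{\Pr(x_S\equiv y,\ x_i=-y)}{\Pr(x_S\equiv y,\ x_i=y)}.
\]
For $\sigma=(T,z)$ and $B\subseteq U$, let $\sigma[B,y]$ be the scenario in which, in addition, the agents in $B\setminus T$ shirk with signal $y$. We claim that there are weights $\nu_y(B)\ge0$, with sum $\ell_y$, such that
\begin{equation}\label{eq:imitate}
\sum_{B\subseteq U}\nu_y(B)\,Q_y^{\sigma[B,-y]}(s)\le Q_{-y}^\sigma(s)\qquad\text{for all $\sigma$ and $s$.}
\end{equation}
We treat $y=+$; the other case is the same. With $D$ from Step 1, set
\[
\nu_+(B)=\frac{\Pr(x_i=-)}{\Pr(x_i=+)}\,\Pr(D\cap S=\emptyset,\ D\cap U=B).
\]
By \eqref{eq:void}, for every $V\subseteq U$,
\begin{equation}\label{eq:nu}
\sum_{B:\,B\cap V=\emptyset}\nu_+(B)\,\Pr(x_{S\cup V}\equiv+,\ x_i=+)=\Pr(x_{S\cup V}\equiv+,\ x_i=-).
\end{equation}
The case $V=\emptyset$ shows that the weights sum to $\ell_+$.

Both sides of \eqref{eq:imitate} vanish unless $s_T=z$, so assume this and put $U'=U\setminus T$. First let $s_S\equiv+$, and view both sides as measures in $s_{U'}$. By \eqref{eq:nu}, they give equal mass to $\{s_V\equiv+\}$ for every $V\subseteq U'$. These events determine a measure by inclusion--exclusion. Hence \eqref{eq:imitate} is an equality when $s_S\equiv+$.

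Now fix $s_{U'}$ and vary $s_S$. The term for $B$ vanishes unless $s_{B\cap U'}\equiv-$. In that case,
\[
\frac{Q_+^{\sigma[B,-]}(s)}{Q_-^\sigma(s)}
=\frac{\Pr(x_i=+\mid x_S=s_S,\ x_{U'\setminus B}=s_{U'\setminus B})}
{\Pr(x_i=-,\ x_{B\cap U'}\equiv-\mid x_S=s_S,\ x_{U'\setminus B}=s_{U'\setminus B})}.
\]
The numerator is nondecreasing in $s_S$, and the denominator is nonincreasing. The ratio of the two sides of \eqref{eq:imitate} is therefore largest at $s_S\equiv+$, where it equals one. This proves the claim.

If some $r_v$ equal one, approximate them from below. The quantities $Q_y^\sigma$ and $\ell_y$ are continuous and the weights are bounded, so the claim passes to the limit along a subsequence.

\medskip\noindent\textbf{Step 3: The lower bound.}
Let $w\ge0$ satisfy \eqref{eq:IC}. Put $A_y(\sigma)=\sum_sQ_y^\sigma(s)w(y,s)$ and $A_y=\min_\sigma A_y(\sigma)$. The constraint against the signal $-y$, followed by \eqref{eq:imitate} with $-y$ in place of $y$, gives
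\[
A_y(\sigma)\ge1+\sum_sQ_y^\sigma(s)w(-y,s)\ge1+\sum_B\nu_{-y}(B)A_{-y}(\sigma[B,y])\ge1+\ell_{-y}A_{-y}.
\]
Thus $A_+\ge1+\ell_-A_-$ and $A_-\ge1+\ell_+A_+$. These inequalities imply $\ell_+\ell_-<1$ and
\[
\E[w(x_i,s^\emptyset)]\ge A_++A_-\ge\frac{2+\ell_++\ell_-}{1-\ell_+\ell_-}=\frac{M'}{M'-1},
\qquad M'=\frac1{1+\ell_+}+\frac1{1+\ell_-}.
\]
Since $1<M'=\sum_y\Pr(x_i=y\mid x_S\equiv y)\le M_i(S)$, the last ratio is at least $\kappa_i(S)$. Hence $k_i(S)=\kappa_i(S)$, and Lemma~\ref{lem:order} gives $K=K^H$.

\medskip\noindent\textbf{Step 4: The recursion.}
On a path, $\kappa_i(S)$ depends only on the nearest members of $S$ on each side of $i$. Let $F(l,m)$ be the least cost of securing the agents strictly between two secured players $l$ and $m$, where $m=n+1$ means that there is none on the right. The first such agent $i$ costs $c_i\kappa_i(\{l,m\})$, after which the two remaining blocks do not interact. This is \eqref{eq:DP}. There are $O(n^2)$ blocks, each with at most $n$ candidates. Each $\kappa_i(\{l,m\})$ takes constant time once the transition matrices between all pairs of tasks are computed. \hfill$\square$

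\subsection{Proof of Corollary \ref{cor:chain}}

Necessity follows by applying \eqref{eq:swap} to the subteam $\{i,j\}$. The condition is inherited by subteams, so it suffices to prove sufficiency for the whole team.

Fix $l<n$, and let $j$ be the smallest minimizer in \eqref{eq:DP} for $F(l,n+1)$. Suppose $j>l+1$, and let $i$ be a minimizer for $F(l,j)$. The function $(1+a)/(a+b)$ is nonincreasing in $a$, and $R(l,i)\ge R(0,i)$. So \eqref{eq:swap}, with $l$ as the principal, gives
\[
c_j\kappa_j(\{l\})+c_i\kappa_i(\{l,j\})\ge c_i\kappa_i(\{l\})+c_j\kappa_j(\{i\}).
\]
Add $F(l,i)+F(i,j)+F(j,n+1)$ to both sides. The left side becomes $F(l,n+1)$, and the right side is at least $c_i\kappa_i(\{l\})+F(l,i)+F(i,n+1)$. Hence $i<j$ is also a minimizer, a contradiction. Thus $j=l+1$ for every $l$, which is the chain. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:tree}}

Monitoring by the parent costs $\kappa_v(\{\pa(v)\})=1+1/((q-1)r_v)$ per unit of effort cost. This gives the upper bound.

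For the lower bound, fix an order. Let $\T_v$ consist of $v$ and its descendants. Let $P_j$ be the set of $v\neq0$ for which $j$ is the first agent in $\T_v$. The sets $P_j$ partition $\mathcal N$, and each is a final segment, possibly empty, of the path from $0$ to $j$.

Fix $j$ and a wage $w\ge0$ that satisfies \eqref{eq:IC} for $S_j$. For each vertex $u$, put $G(u)=\E[w(x_u,x_{-j})]$. This is what $j$ would earn by reporting $x_u$ while everyone else works. Her expected payment is $G(j)$.

\medskip\noindent\textbf{Step 1: One edge.}
Let $v\in P_j$, $u=\pa(v)$, and $R=R(u,j)$. We show that
\begin{equation}\label{eq:edge}
G(u)-G(v)\ge\frac{1-r_v}{R}.
\end{equation}
This is trivial if $r_v=1$, so let $r_v<1$. Draw $\tilde x$, independently of $x$, from the law of the states in $\T_v$ given a shock at $v$. Let $s$ be the profile, excluding $j$, that agrees with $\tilde x$ in $\T_v$ and with $x$ elsewhere. Without a shock at $v$ we have $x_v=x_u$. Conditioning on the shock therefore gives
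\[
G(u)-G(v)=(1-r_v)\,\E[w(x_u,s)-w(\tilde x_v,s)].
\]
No agent in $\T_v$ is secured. For each realization of $\tilde x$, the profile $s$ thus arises from the scenario in which all of them except $j$ shirk with signals $\tilde x$.

Given the states outside $\T_v$, the true state $x_j$ equals $x_u$ with probability $R$. Otherwise it is distributed as an independent variable $\zeta$, the last draw on the path from $u$ to $j$. Average \eqref{eq:IC} over $\tilde x$, choosing $y=\tilde x_v$ with probability $R$ and $y=\zeta$ otherwise. The terms in $\zeta$ cancel, leaving
\[
R\,\E[w(x_u,s)-w(\tilde x_v,s)]\ge1.
\]
This proves \eqref{eq:edge}.

\medskip\noindent\textbf{Step 2: Summing over edges.}
Let $u$ be the parent of the highest vertex of $P_j$, or $u=j$ if $P_j$ is empty. By nonnegativity and the constraints for $\sigma=\emptyset$,
\[
G(u)\le\sum_y\E[w(y,x_{-j})]\le q\,(G(j)-1).
\]
Summing \eqref{eq:edge} over $P_j$ and using $R(\pa(v),j)=r_vR(v,j)$, we obtain
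\[
G(j)\ge\frac q{q-1}+\frac1{q-1}\sum_{v\in P_j}\frac{1/r_v-1}{R(v,j)}.
\]
The hypothesis on costs gives $c_j\ge R(v,j)c_v$ for $v\in P_j$. Multiply by $c_j$ and sum over $j$. Since the sets $P_j$ partition $\mathcal N$, the total payment is at least
\[
\sum_vc_v\,\frac{q+1/r_v-1}{q-1}=\sum_vc_v\Bigl[1+\frac1{(q-1)r_v}\Bigr].
\]
Lemma~\ref{lem:order} completes the proof. \hfill$\square$

\section{Appendix: Proof of Proposition \ref{prop:fail}}

By Lemma~\ref{lem:order}, it suffices to find an order that attains $K^H$ and an agent with $k_i(S_i)<\kappa_i(S_i)$. The last sentence of the proposition then follows from (i), (ii), and Proposition~\ref{prop:binary}. All processes below are uniform.

\subsection{Improving on the Hierarchical Wage}

Let $S=S'\cup\{e\}$, where $e$ is a precise copy of a task $o$. That is, given $x_o$, the state $x_e$ is independent of all other states, equals $x_o$ with probability $p$, and takes each other value with probability $p\eta$. We consider two cases:
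\begin{enumerate}
\item[(I)] $i=o$;
\item[(II)] $q=2$, task $o$ is vacant, and $i$ is a second copy of $o$ with the same $\eta$.
\end{enumerate}
Let $s$ collect the signals other than $s_i$ and $s_e$. Write $\E_y^\sigma$ for the expectation over $s$ in scenario $\sigma$, given $x_o=y$. It does not depend on $\eta$.

\begin{lemma}\label{lem:test}
Suppose that the constant profile $\xi_y\equiv y$ attains the maximum in \eqref{eq:M}, and that functions $\psi_y(s)$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $\psi_y(s)\ge0$ unless $s_{S'}\equiv y$;
\item[(b)] $\E_y^\emptyset\psi_y=0$ for all $y$;
\item[(c)] $\sum_{y\ne y'}\E_y^\sigma\psi_y>0$ for all $y'$ and all $\sigma\ne\emptyset$;
\item[(d)] $\sum_{y\ne y'}\E_y^\emptyset\psi_{y'}<0$ for all $y'$.
\end{enumerate}
Then, for all small $\eta>0$, some wage satisfies \eqref{eq:IC} strictly and costs less than $\kappa_i(S)$.
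\end{lemma}

\begin{proof}
Add $\epsilon\,\one\{s_i=s_e\}\psi_{s_i}(s)$ to the wage \eqref{eq:wage}. By (a), the result is nonnegative for small $\epsilon>0$.

In case (I), the expected payment is unchanged by (b). The left side of the constraint for $(\sigma,y')$ changes by
\[
\frac{\epsilon p}{q}\sum_{y\ne y'}\bigl(\E_y^\sigma\psi_y-\eta\,\E_y^\sigma\psi_{y'}\bigr).
\]
In case (II), the expected payment changes by $\frac12\epsilon p^2\eta^2\sum_y\E_{-y}^\emptyset\psi_y<0$. The left side of the constraint for $(\sigma,-y)$ changes by
\begin{equation}\label{eq:caseII}
\frac{\epsilon p^2}{2}\bigl(\E_y^\sigma\psi_y+\eta^2\,\E_{-y}^\sigma\psi_y-\eta\,\E_y^\sigma\psi_{-y}-\eta\,\E_{-y}^\sigma\psi_{-y}\bigr).
\end{equation}
In both cases the change in each constraint is positive for small $\eta$. This follows from (c) if $\sigma\neq\emptyset$, and from (b) and (d) if $\sigma=\emptyset$. All constraints are now slack, so the wage can be scaled down slightly.
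\end{proof}

\subsection{Part (i): Three or More States}

Take the path $0,1,2,3,4$ with $r_1=r_2\in(0,1)$ and $r_3=1$. We use case (I) with $i=o=2$, $e=4$, and $S'=\{0\}$. Write $s=(\xi,z,z')$ for the signals of $0$, $1$, and $3$.

Let $\Lambda$ be the transition matrix of either of the first two edges, with diagonal entries $\alpha$ and other entries $\bar\alpha<\alpha$. Every entry of $\Lambda^2$ lies in $(0,\alpha)$. Suppose a task has two secured neighbors whose ratios of off-diagonal to diagonal transition probabilities are $\eta_1$ and $\eta_2$. By Bayes' rule, the posterior of $y$ is largest when both neighbors show $y$, and
\begin{equation}\label{eq:Mq}
M=\frac{q}{1+(q-1)\eta_1\eta_2}.
\end{equation}
An absent neighbor corresponds to a ratio of one.

\medskip\noindent\textbf{Step 1: The functions $\psi_y$.}
Put $\mu=\sum_z\Lambda(y,z)\alpha/\Lambda^2(y,z)$, which exceeds one and does not depend on $y$. Define
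\begin{align*}
\chi_y&=\mu-\frac{\one\{\xi=z\}}{\Lambda^2(y,\xi)}+C_0\Bigl(1-\frac{\one\{\xi=y\}}{\Lambda^2(y,y)}\Bigr),\\
d_y&=\one\{z=y\}\Bigl(\frac{\one\{\xi\ne y\}}{1-\alpha}-\frac{\one\{\xi=y\}}{\alpha}\Bigr),\\
g_y&=\one\{\xi=y\}\Bigl(\frac{\one\{z=y\}}{\alpha^2}-\frac{\one\{z\notin\{y,z'\}\}}{(q-2)\bar\alpha^2}\Bigr),
\end{align*}
where $C_0$ is so large that $\chi_y\ge0$ when $\xi\ne y$. Fix $0<\beta<1-\bar\alpha/\alpha$. For positive constants $C_1$ and $C_2$, let
\[
\psi_y=\begin{cases}C_2\chi_y&\text{if }z'=y,\\ \beta+g_y+C_1d_y&\text{if }z'\ne y.\end{cases}
\]
Condition (a) holds. Direct calculation gives three facts.
\begin{itemize}
\item Given $x_2=y$, the mean of $\chi_y$ is $0$ if agent 1 works and $\mu-1>0$ if she shirks.
\item If agent 1 works, $d_y$ has mean zero given any value of $x_2$. If she shirks with $z\ne y$, then $d_y=0$. If she shirks with $z=y$, its mean given $x_2=y$ is positive, since $\Lambda^2(y,y)<\alpha$.
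\item If agent 1 works and $z'\neq y$ is fixed, $g_y$ has mean $0$ given $x_2=y$, and mean $\bar\alpha/\alpha-1$ given $x_2=z'$.
\end{itemize}
When agent 3 works, $z'=x_2$. Conditions (b) and (d) follow.

For (c), there are three cases. If only agent 1 shirks, every term equals $C_2(\mu-1)>0$. If only agent 3 shirks, the term $y=z'$ is zero and every other term is $\beta$. The sum is then positive because $q\ge3$.

Suppose both shirk, with signals $z$ and $z'$. If $y'=z'=z$, every term is $\beta$. If $y'=z'\ne z$, the sum includes $y=z$, so it is positive for large $C_1$. If $y'\ne z'$, it includes the term $C_2(\mu-1)$ for $y=z'$, so it is positive for large $C_2$, chosen after $C_1$. By Lemma~\ref{lem:test}, we can fix $\eta$ so that $k_2(\{0,4\})<\kappa_2(\{0,4\})$.

\medskip\noindent\textbf{Step 2: The order.}
Set $c_1=c_3=L^2$, $c_2=L$, and $c_4=1$. For large $L$, an optimal hierarchy first minimizes $\kappa_1+\kappa_3$ and then $\kappa_2$. By \eqref{eq:Mq}, $\kappa_3$ is smallest exactly when 2 precedes 3, and $\kappa_1$ is smallest exactly when 2 or 3 precedes 1. Thus 2 precedes both. Subject to this, $\kappa_2$ is smallest exactly when 4 precedes 2. Hence $S_2=\{0,4\}$. \hfill$\square$

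\subsection{Part (ii): Four Leaves}\label{app:four}

Let $q=2$, and call $(1-R)/(1+R)$ the \emph{odds} between two tasks with correlation $R$. Join $o$ to a vacant task $h$ with odds $t$. Attach to $h$ three legs $h,u_j,v_j$, for $j=1,2,3$. The odds between $h$ and $u_j$ are $\tau/2$, and those between $h$ and $v_j$ are $\tau$, where $t,\tau\in(0,1)$. The correlation $\rho$ between $u_j$ and $v_j$ then lies in $(0,1)$.

Let $S'=\{v_1,v_2,v_3\}$, with signals $\xi_j$. The unsecured agents are the $u_j$, with signals $z_j$. Constant profiles attain the maximum in \eqref{eq:M} by the FKG property above.

\medskip\noindent\textbf{Step 1: The functions $\psi_y$.}
For $V\subseteq\{1,2,3\}$, let $P_y(V)$ be the probability, given $x_o=y$, that all three $v_j$ and all $u_j$ with $j\in V$ have state $+$. As in \eqref{eq:f}, $P_-(V)/P_+(V)=f_t(\tau^32^{-|V|})$. Since $f_t(\zeta)=1/t-(1/t-t)/(1+t\zeta)$,
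\begin{equation}\label{eq:mobius}
\sum_V(-1)^{|V|}\frac{P_-(V)}{P_+(V)}=-\Bigl(\frac1t-t\Bigr)\Phi(t\tau^3),
\end{equation}
where
\[
\Phi(\zeta)=\frac1{1+\zeta}-\frac3{1+\zeta/2}+\frac3{1+\zeta/4}-\frac1{1+\zeta/8}.
\]
Now $\Phi(1)=1/90>0$. We can therefore fix $\tau<1$ so that \eqref{eq:mobius} is negative for all $t$ close enough to one. Take such a $t$.

For $\beta,C>0$, put $\gamma_V=(-1)^{|V|}+\beta(\one\{V=\emptyset\}-\one\{|V|=3\})$ and
\[
\psi_+(\xi,z)=\one\{\xi\equiv+\}\sum_V\gamma_V\frac{\one\{z_V\equiv+\}}{P_+(V)}
+C\sum_j\one\{z_j=+\}\,\one\{\xi_k=+\text{ for }k\ne j\}\,(\rho-\xi_j).
\]
Let $\psi_-(\xi,z)=\psi_+(-\xi,-z)$. By symmetry it suffices to check $\psi_+$. Condition (a) is immediate.

Given the true states of the $u_k$, the $\xi_k$ are independent, and $\rho-\xi_j$ has mean $\rho(1-x_{u_j})$. Hence the $j$th term of the second sum has mean zero, given either value of $x_o$, unless $u_j$ shirks with signal $+$. In that case its mean is positive. So (c) holds for large $C$ in every scenario in which some shirker has signal $+$.

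If a set $T$ shirks and all its signals are $-$, then
\[
\E_+^\sigma\psi_+=\sum_{V:\,V\cap T=\emptyset}\gamma_V=\one\{|T|=3\}+\beta\,\one\{T\neq\emptyset\}.
\]
This gives (b) and the rest of (c). Finally, $\E_-^\emptyset\psi_+=\sum_V\gamma_VP_-(V)/P_+(V)$, which is negative for small $\beta$ by \eqref{eq:mobius}. This is (d). We choose $\beta$ first and then $C$. Lemma~\ref{lem:test} now applies in both of its cases.

\medskip\noindent\textbf{Step 2: The order.}
For a uniform two-state process,
\begin{equation}\label{eq:mu}
\kappa_u(S)=1+\frac1{\mu_u(S)},\qquad\text{where }\mu_u(S)=\E[x_u\mid x_S\equiv+].
\end{equation}
When all $r_v<1$, the mean $\mu_u(S)$ rises strictly if we add to $S$ a vertex whose path to $u$ avoids $S$. Indeed, the likelihood ratio $\theta(S)$ at $u$ is built from products and the strictly increasing maps $f_t$, and the addition replaces one positive input by zero.

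Use case (I), with the principal at the leaf $e$ attached to $i=o$, and fix a small $\eta$. The tree has four leaves. Give cost $L^2$ to each $u_j$, cost $L$ to $i$, and cost $1$ to each $v_j$. For large $L$, an optimal hierarchy first minimizes $\sum_j\kappa_{u_j}$ and then $\kappa_i$.

If some $u_j$ preceded $i$, moving $i$ to the front would strictly lower the first objective. So $i$ precedes every $u_j$. If some $v_j$ followed $i$, moving $v_j$ to the front would weakly lower the first objective and strictly lower the second. Hence $S_i=\{e,v_1,v_2,v_3\}$, and Lemma~\ref{lem:test} gives $k_i(S_i)<\kappa_i(S_i)$. \hfill$\square$

\subsection{Part (iii): Equal Effort Costs}

Start from the tree of Section~\ref{app:four} in case (II), so that $e$ and $i$ are two leaves attached to the vacant task $o$. Place the principal at $v_1$. Leave each $u_j$ vacant, and attach to it a \emph{crowd} of $N$ agents, each a leaf with correlation $\delta$ to $u_j$. The only other agents are $v_2$, $v_3$, $e$, and $i$. All effort costs equal one.

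Keep $\tau$ fixed. We choose, in this sequence, $t$ close to one, $\eta<t$ small, $\delta$ small, and $N$ large.

\medskip\noindent\textbf{Step 1: The order.}
Suppose that in an optimal hierarchy some crowd member precedes one of the four other agents. Move those four to the front, keeping their relative order. No crowd member's cost rises. The costs of the four rise by at most $\sum_j\kappa_j(\{v_1\})$, summed over those four, which does not depend on $\delta$ or $N$. The first crowd member, attached to some $u_j$, had cost $1+1/(\delta\mu_{u_j}(S))$ with $S\subsetneq\{v_1,v_2,v_3,e,i\}$. By the strict monotonicity after \eqref{eq:mu}, her cost falls by at least a positive constant times $1/\delta$. For small $\delta$ this contradicts optimality, whatever $N$ is. So the crowds come last.

Next suppose that the first of $e$ and $i$ precedes $v_2$ or $v_3$. Her cost is $1+1/(R\,\mu_h(S))$, where $R\le(1-t)/(1+t)$ and $S\subsetneq\{v_1,v_2,v_3\}$. Moving $v_2$ and $v_3$ to the front lowers it by at least a positive constant times $1/(1-t)$. It raises only the costs of $v_2$ and $v_3$, and by a bounded amount. Both the constant and the bound depend only on $\tau$. For $t$ close to one this is again a contradiction.

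By the symmetry between $e$ and $i$, some optimal hierarchy has $S_i=S=\{v_1,v_2,v_3,e\}$.

\medskip\noindent\textbf{Step 2: The wage.}
Consider the auxiliary environment with one unsecured agent at each $u_j$ and no crowds. Section~\ref{app:four} provides a wage $w(s_i,s_S,z)$ that satisfies \eqref{eq:IC} strictly there and costs less than $\kappa_i(S)$. It does not depend on $\delta$ or $N$.

In the actual environment, let $\bar z_j$ be the average signal of crowd $j$, and let $\hat z_j$ be its sign, with ties read as $+$. Let $\mathcal A$ be the alarm event that $\bigl||\bar z_j|-\delta\bigr|>\delta/4$ for some $j$. Pay agent $i$
\[
w(s_i,s_S,\hat z)+C'\,\one\{\mathcal A\}\,\one\{s_i=s_e\}.
\]
Apply \eqref{eq:caseII} with $\psi_+=\psi_-=\one\{\mathcal A\}$. The second term adds
\[
\tfrac12C'p^2(1-\eta)\bigl[\Pr(\mathcal A\mid x_o=y)-\eta\Pr(\mathcal A\mid x_o=-y)\bigr]
\]
to the constraint against $-y$. The alarm depends on $x_o$ only through $x_h$, so each of these two conditional probabilities is at least $t$ times the other. The addition is therefore at least $\frac12C'p^2(1-\eta)(t-\eta)\Pr(\mathcal A)\ge0$.

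Fix any scenario. Given $x_{u_j}=y$, the average $\bar z_j$ has variance at most $1/N$ and a mean $\phi_j(y)$, with $\phi_j(+)\ge\phi_j(-)$. There are two cases.

Suppose first that $\bigl||\phi_j(y)|-\delta\bigr|>\delta/2$ for some $j$ and $y$. By Chebyshev's inequality, $\Pr(\mathcal A)\ge\frac12\bigl(1-16/(N\delta^2)\bigr)$, which is at least $1/4$ for large $N$. Since $w$ is bounded, a large $C'$, independent of $N$, ensures \eqref{eq:IC}.

Otherwise, each $\hat z_j$ equals $\operatorname{sign}\phi_j(x_{u_j})$, except with probability at most $4/(N\delta^2)$. The map $y\mapsto\operatorname{sign}\phi_j(y)$ is either the identity or a constant. Up to this error, $\hat z$ is therefore generated by a scenario of the auxiliary environment. The strict constraints for $w$ then give \eqref{eq:IC} for large $N$, uniformly over scenarios.

When everyone works, $\phi_j(y)=\delta y$. The probabilities of an alarm and of $\hat z_j\ne x_{u_j}$ both vanish as $N\to\infty$, so the expected payment converges to that of $w$. Hence $k_i(S)<\kappa_i(S)$ for large $N$. \hfill$\square$

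\end{document}
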